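\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand\cO{{\mathcal O}}
\newcommand\cE{{\mathcal E}}
\newcommand\bbC{{\mathbb C}}
\newcommand\bbP{{\mathbb P}}
\newcommand\bbQ{{\mathbb Q}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\bs}{Bs}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Diff}{Diff}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Seshadri constants of Fano manifolds with coindex at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $n$-dimensional Fano manifold of index $r_X\geq n-4$, for instance any Fano fivefold. We prove that the Seshadri constant of $-K_X$ at a very general point is at least $r_X$, with equality if $r_X>n/2$. For arbitrary dimension and index, we prove the sharp lower bound $2n/(2n-1)$ whenever the anticanonical map is generically finite. This answers a question of J.~Liu, and it completes the computation of the constant for all smooth Fano threefolds.
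\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

All varieties are complex and projective. A line bundle and its pull-backs are usually denoted by the same letter. We study the following invariant, due to Demailly.

\begin{defn}
The Seshadri constant of a nef line bundle $L$ at a smooth point $x$ of a variety $X$ is
\[\eps(X,L;x)=\inf_{C}\frac{L\cdot C}{\mult_xC},\]
where $C$ runs over the irreducible curves through $x$.
\end{defn}

As a function of $x$, it takes its largest value at very general points. This value is written $\eps(X,L;1)$, and it does not change when $L$ is pulled back by a birational morphism.

\begin{conjecture}[{\cite[Conjecture 5.2.4]{Laz}}]\label{conj}
If $L$ is ample and $X$ is smooth, then $\eps(X,L;1)\geq1$.
\end{conjecture}

The conjecture holds on surfaces \cite{EL}, even for nef and big $L$ \cite[Proposition 4.12]{Bro}. In dimension $n$ one has the bound $1/n$ of \cite{EKL} and refinements of it such as \cite{Bal}.

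Let $X$ be a Fano manifold of dimension $n$ and index $r_X$. Write $-K_X\sim r_XH$, where $H$ is the \emph{fundamental divisor}, and let $c=n+1-r_X$ be the \emph{coindex}. For $L=H$ the conjecture reads
\begin{equation}\label{expected}
\eps(X,-K_X;1)\geq r_X.
\end{equation}
The recent proof of Fujita's freeness conjecture \cite{OAI} gives the weaker bound $r_X/c$ when $c\geq 1$. Broustet \cite{Bro} proved \eqref{expected} for $c\leq3$ and for $n\leq4$, and Liu went one step further.

\begin{thm}[{\cite[Theorems 1.5 and 1.6]{Liu}}]\label{liu}
Inequality \eqref{expected} holds if $r_X\geq n-3$. It is an equality if $r_X\geq\max\{2,n-2\}$.
\end{thm}

For Fano threefolds, $\eps(X,-K_X;1)$ was computed by Liu when $\rho(X)\geq2$ \cite[Theorem 1.7]{Liu}, and by Ito when $\rho(X)=1$ and $X$ is very general in its family \cite[Theorem 1.8]{Ito}. Liu asked whether the generality assumption can be removed. He also asked whether, in any dimension, $\eps(X,-K_X;1)\leq1$ forces $|-K_X|$ to have a base point \cite[Question 1.11]{Liu}.

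\subsection{Main Results}

Our first theorem extends both parts of Theorem \ref{liu} to coindex five.

\begin{thm}\label{main}
Let $X$ be an $n$-dimensional Fano manifold with $r_X\geq n-4$. Then
\[\eps(X,-K_X;1)\geq r_X.\]
In particular, this holds for every Fano fivefold. Equality holds if $r_X>n/2$, and also if $r_X=n/2\geq 2$ and $\rho(X)\geq2$.
\end{thm}

The earlier proofs use a ladder, that is, a chain of successive members of $|H|$ with mild singularities. In coindex five, multiple fixed components are an obstacle to constructing one. Already for fivefolds, H\"oring and \'Smiech \cite{HS} have to assume that a general anticanonical divisor is reduced.

We do not construct a full ladder. We study instead the image $Y$ of the map defined by $|H|$. If $Y$ is not a variety of minimal degree, a differential form on $Y$ reduces the problem to a pair of coindex at most three with arbitrary singularities (Section \ref{sec:restriction}). If $Y$ has minimal degree, we show that a multiple fixed component would make $H^n$ too large for Riemann--Roch, apart from one case covered by Theorem \ref{liu} (Section \ref{sec:minimal}).

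Our second theorem has no restriction on the index. It answers \cite[Question 1.11]{Liu} positively, with the optimal constant.

\begin{thm}\label{gap}
Let $X$ be a Fano manifold of dimension $n\geq3$.
\begin{enumerate}
\item If the rational map defined by $|-K_X|$ is generically finite, then
\[\eps(X,-K_X;1)\geq\frac{2n}{2n-1}.\]
\item Assume that $|-K_X|$ is base point free. If it defines a double cover of $\bbP^n$, then equality holds in {\rm(1)}. Otherwise $\eps(X,-K_X;1)\geq\frac{2n-2}{2n-3}$.
\end{enumerate}
\end{thm}

Part (1) uses the preprint \cite{OAI}. Part (2), Theorem \ref{main} and the following corollary do not.

\begin{cor}\label{threefolds}
The number $\eps(X,-K_X;1)$ is constant in every deformation family of smooth Fano threefolds. If $\rho(X)=r_X=1$, it equals $6/5$, $4/3$, $3/2$ or $2$ according as $(-K_X)^3$ is $2$, $4$, $6$ or larger. A smooth Fano threefold satisfies $\eps(X,-K_X;1)\leq1$ if and only if $\bs|-K_X|\neq\emptyset$.
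\end{cor}

\subsection{Further developments}

One would like to have $\eps(X,-K_X;1)=r_X$ whenever $r_X>n/2$, whatever the coindex. We do not prove this. The first example below shows that it would imply Conjecture \ref{conj} for certain manifolds of general type of arbitrary dimension. The second shows that the hypothesis of Theorem \ref{gap}(1) cannot be dropped.

\begin{example}
(1) Let $a_1,\dots,a_k\geq2$ be pairwise coprime, with $k\geq 2$ and product $e$. Let $F(y_1,\dots,y_k)$ be any form of degree $e$ for these weights with an isolated critical point. For $N\gg0$ the hypersurface
\[X=\{x_0^e+\dots+x_N^e=F(y)\}\subset\bbP(1^{N+1},a_1,\dots,a_k)\]
is a Fano manifold with $r_X>n/2$. It is covered by copies of $Z=\{x^e=F(y)\}$. Hence \eqref{expected} for $X$ implies $\eps(Z,\cO_Z(1);1)\geq1$.

(2) A smooth hypersurface $X\subset\bbP(1^4,2,5)$ of degree $10$ has $(-K_X)^4=1$. Thus $\eps(X,-K_X;1)=1$, by the volume bound and Theorem \ref{liu}. This corrects the estimate $10/9$ in \cite[Example 1.10(1)]{Liu}.
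\end{example}

\section{Non-vanishing on log Fano varieties}

This section collects the estimates for $h^0(H)$ that we need. From now on $H$ is always an ample Cartier divisor. The methods are those of \cite{Amb,Kaw,Flo,Liu19,HS}.

\begin{prop}\label{RR}
Let $V$ be an $n$-dimensional variety with canonical singularities such that $-K_V\sim rH$ for an integer $r\geq1$. Set $d=H^n$.
\begin{enumerate}
\item If $r=n-3$, then $h^0(V,H)\geq n-2$.
\item If $r=n-4$, then $h^0(V,H)\geq n-2+d/24$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V'\to V$ be a crepant $\bbQ$-factorial terminal model. Let $V''\to V'$ be a resolution which is an isomorphism over the smooth locus, and put $c_i=c_i(V'')$. As $V'$ is smooth in codimension two, we have $c_1\cdot H^{n-1}=rd$ and $c_1^2\cdot H^{n-2}=r^2d$.

The Harder--Narasimhan slopes of the tangent sheaf with respect to $H^{n-1}$ are the same on the three varieties, and the total slope is $\mu=rd/n$. Since $-K_{V'}$ is nef, $\mu_{\min}\geq0$ \cite[Theorem 1.4]{Ou}. Since $(V,H)\neq(\bbP^n,\cO(1))$, the sheaf $\Omega_V\otimes H$ is generically nef with respect to $H$ \cite[Theorem 1.1]{Hor14}, so $\mu_{\max}\leq d$. Langer's form of the Bogomolov inequality \cite[Theorem 5.1]{Lan} gives
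\[d\,\bigl(2nc_2-(n-1)c_1^2\bigr)\cdot H^{n-2}\geq-n^2(\mu_{\max}-\mu)(\mu-\mu_{\min})\geq-r(n-r)d^2.\]
Hence $(c_1^2-2c_2)\cdot H^{n-2}\leq rd$.

Put $c=n+1-r$. By Kawamata--Viehweg vanishing and Serre duality,
\[\chi(V,tH)=\sum_{j=0}^ch_j\binom{t-j+n}{n},\]
where $h_j=h_{c-j}$, $h_0=1$, $h_1=h^0(H)-n-1$ and $\sum h_j=d$. Expand both sides in $s=t+r/2$, using Riemann--Roch on $V''$ on the left. The coefficients of $s^{n-2}$ give
\[12\sum_jh_j\Bigl(j-\frac c2\Bigr)^2=(n+1)d-(c_1^2-2c_2)\cdot H^{n-2}\geq cd.\]
For $c=4$ the left side is $96+24h_1$, so $h_1\geq-3$. For $c=5$ it is $144+48h_1+3d$, so $h_1\geq-3+d/24$.
\end{proof}

\begin{lemma}\label{formula}
Let $(W,\Delta)$ be a klt pair of dimension $m\geq4$ with $K_W+\Delta\sim_\bbQ-\lambda H$ and $\lambda>m-4$. If $h^0(K_W+(m-3)H)=0$, then
\[h^0(W,H)\geq m-1-\tfrac12\bigl(K_W+(m-3)H\bigr)\cdot H^{m-1}.\]
\end{lemma}

\begin{proof}
Let $P(t)=\chi(W,tH)$. By vanishing and duality, $P(t)=h^0(tH)$ for integers $t>-\lambda$, and $P(-j)=(-1)^mh^0(K_W+jH)$ for $j\geq1$. So $P$ vanishes at $-1,\dots,-(m-3)$, and we can write $P(t)=\sum_{j=0}^3h_j\binom{t-j+m}{m}$. Evaluating at $0$, $1$ and $-(m-2)$, we find
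\[h_0=1,\qquad h_1=h^0(H)-m-1,\qquad h_3=h^0(K_W+(m-2)H)\geq0.\]
The two leading coefficients of $P$ give
\[\tfrac12\bigl(K_W+(m-3)H\bigr)\cdot H^{m-1}=\sum_j(j-2)h_j=m-1-h^0(H)+h_3.\qedhere\]
\end{proof}

\begin{prop}\label{nonvanishing}
Let $(W,\Delta)$ be a klt pair of dimension $m$ with $K_W+\Delta\sim_\bbQ-\lambda H$ and $\lambda\geq\max\{0,m-3\}$. Then $H^0(W,H)\neq0$.
\end{prop}

\begin{proof}
For $m\leq2$ this is a case of \cite[Theorem 3.1]{Kaw}, so let $m\geq3$. We have $(K_W+(m-3)H)\cdot H^{m-1}\leq0$. If $K_W+(m-3)H$ has a section, it is therefore trivial, $\Delta=0$, and $W$ is Gorenstein and canonical. We conclude by Proposition \ref{RR}(1) if $m\geq4$, and by non-vanishing on canonical threefolds with trivial canonical class \cite[Proposition 4.1]{Kaw} if $m=3$.

Assume that $K_W+(m-3)H$ has no section. If $m\geq4$, apply Lemma \ref{formula}. If $m=3$ and $h^1(\cO_W)=0$, then $\chi(\cO_W)\geq1$ and Riemann--Roch gives
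\[h^0(H)=h^0(K_W+H)-\tfrac12K_W\cdot H^2+2\chi(\cO_W)>0.\]
If $m=3$ and $h^1(\cO_W)>0$, let $\alpha$ be the Albanese morphism. The case $m\leq2$, applied to a general fiber, shows that $\alpha_*\cO_W(H)\neq0$. By Kawamata--Viehweg vanishing, the twists of this sheaf by numerically trivial line bundles have no higher cohomology. Its Fourier--Mukai transform is thus a non-zero vector bundle of rank $h^0(W,H)$ \cite{Muk}.
\end{proof}

\begin{cor}\label{centers}
Let $(V,\Theta)$ be an lc pair with $K_V+\Theta\sim_\bbQ-\lambda H$ and $\lambda\geq0$. Let $W\subsetneq V$ be a minimal lc center.
\begin{enumerate}
\item $W$ is normal, and there is a klt pair $(W,\Delta_W)$ with $K_W+\Delta_W\sim_\bbQ-\lambda H$.
\item The restriction $H^0(V,H)\to H^0(W,H)$ is surjective.
\item If $\dim W\leq\lambda+3$, then $W\not\subset\bs|H|$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is subadjunction \cite[Theorem 4.1]{FG}. Part (2) holds because $H-(K_V+\Theta)$ is ample \cite[Theorem 2.2]{Fuj}. Part (3) then follows from Proposition \ref{nonvanishing}.
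\end{proof}

\section{Seshadri constants via restriction}\label{sec:restriction}

The aim of this section is to reduce Theorem \ref{main} to the case where $|H|$ maps $X$ onto a variety of minimal degree.

\subsection{Pairs with arbitrary singularities}

The following observation is a variant of the one behind the ladder argument of \cite{Bro}.

\begin{lemma}\label{restriction}
Let $W$ be a normal variety of dimension at least two, and let $\Theta\sim_\bbQ H$ be effective. If $G$ is a component of $\Theta$ with coefficient at least one, then
\[\eps(W,H;1)\geq\min\{1,\eps(G,H;1)\}.\]
\end{lemma}

\begin{proof}
Let $x\in G$ be very general. Then $W$ and $G$ are smooth at $x$, and no other component of $\Theta$ contains $x$. An irreducible curve $C\not\subset G$ through $x$ is therefore not contained in $\Theta$, and $H\cdot C=\Theta\cdot C\geq\mult_xC$.
\end{proof}

We will also use adjunction in the following form \cite[\S4.1]{Kol}. Let $W$ be normal and $\Delta\geq0$, with $K_W+\Delta$ being $\bbQ$-Cartier. If $G$ has coefficient exactly one in $\Delta$, then on the normalization $G^\nu$ we have
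\begin{equation}\label{adj}
(K_W+\Delta)|_{G^\nu}\sim_\bbQ K_{G^\nu}+\Diff(\Delta-G),\qquad\Diff(\Delta-G)\geq0.
\end{equation}

For klt pairs the next statement is contained in \cite[Proposition 4.24]{Bro}. We need it with no condition on the singularities.

\begin{prop}\label{coindex3}
Let $W$ be a normal variety of dimension $m\geq1$. Assume that $K_W+\Delta\sim_\bbQ-\lambda H$ for an effective $\bbQ$-divisor $\Delta$ and some $\lambda\geq m-2$. Then $\eps(W,H;1)\geq1$.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m\leq2$ being known. Let $m\geq3$ and let $\widetilde W$ be a resolution of $W$.

\emph{Case 1: $K_{\widetilde W}+(m-1)H$ is not pseudoeffective.} By adjunction theory \cite{Hor10,And}, $(W,H)$ is birationally equivalent to one of the following: a projective space, a quadric or a cone over the Veronese surface, with the hyperplane bundle; or $(\bbP(\cE),\cO(1))$ for a vector bundle $\cE$ on a smooth curve. Birational equivalence means here that the two line bundles agree on a common resolution.

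Only the last case needs an argument. The bundle $\cE$ is nef of positive degree. A point $x\in\bbP(\cE)$ over a point $q$ gives a surjection $\cE\to\bbC_q$. Let $\cE'$ be its kernel. If $\cE'$ has a quotient bundle of negative degree, then $\cE\to\bbC_q$ factors through a quotient bundle of $\cE$ of degree zero. It then factors through the last Harder--Narasimhan quotient of $\cE$, which has degree zero and hence rank less than $m$. So $\cE'$ is nef for general $x$. Its pull-back surjects onto $\cO(1)\otimes\mathfrak m_x$, and it follows that $\eps(\bbP(\cE),\cO(1);x)\geq1$.

\emph{Case 2: $K_{\widetilde W}+(m-1)H$ is pseudoeffective.} By \cite[Theorem 1.2]{Hor12}, $K_{\widetilde W}+jH$ has a non-zero section for some $1\leq j\leq m-1$. Let $D\sim K_W+jH$ be the push-forward of its divisor.

If $D=0$, then $W$ is Gorenstein and canonical, and $\Delta\sim_\bbQ(j-\lambda)H$ gives $j\geq\lambda$. So $|H|\neq\emptyset$ by Proposition \ref{nonvanishing}. In this case we replace $(\Delta,\lambda)$ by $(0,j)$, and $D$ by a member of $|H|$. Thus we always have a non-zero effective integral divisor $D=\sum a_iG_i$ with
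\[D+\Delta\sim_\bbQ sH,\qquad0<s\leq1.\]

Let $b_i$ be the coefficient of $G_i$ in $\Delta$, and set
\[\tau=\max_i\frac{1-b_i}{a_i+b_i}\in(-1,1],\qquad\Delta'=\Delta+\tau(D+\Delta).\]
Every $G_i$ has coefficient at least one in $\Delta'$, and one of them, say $G$, has coefficient exactly one. As $\tau>-1$, the divisor $\Delta'$ is effective. Moreover $K_W+\Delta'\sim_\bbQ-(\lambda-\tau s)H$ and $\lambda-\tau s\geq m-3$. By \eqref{adj} and induction, $\eps(G,H;1)\geq1$. Now apply Lemma \ref{restriction} to $(D+\Delta)/s$.
\end{proof}

\subsection{The image of the fundamental system}

Recall that a non-degenerate variety $Y\subset\bbP^N$ has \emph{minimal degree} if $\deg Y=N-\dim Y+1$.

\begin{prop}\label{image}
Let $X$ be an $n$-dimensional Fano manifold with $-K_X\sim(n-4)H$. Let $Y$ be the closure of the image of the map defined by $|H|$. If $\dim Y\geq n-3$, or if $Y$ is not of minimal degree, then $\eps(X,H;1)\geq1$.
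\end{prop}

\begin{proof}
By Proposition \ref{RR}, $k=\dim Y$ is positive. Let $Y'\to Y$ be a resolution and let $M$ be the pull-back of the hyperplane class. Let $U$ be the normalization of the graph of $X\dashrightarrow Y'$, with projections $p\colon U\to X$ and $f\colon U\to Y'$. Then $p^*H\sim f^*M+F$ for an effective Cartier divisor $F$. Let $Z$ be a connected component of a general fiber of $f$. It is normal of dimension $z=n-k$, and $Z\to p(Z)$ is finite and birational.

\emph{Step 1. Reduction to a divisor in $Z$.} The members of $|H|$ through a general point $x\in p(Z)$ cut out $p(Z)$ near $x$. So $H\cdot C\geq\mult_xC$ for every irreducible curve $C\not\subset p(Z)$ through $x$. This settles the case $z\leq2$. For $z\geq3$, the divisor $B=F|_Z\sim H|_Z$ is effective and non-zero. By Lemma \ref{restriction}, it suffices to find a component $G$ of $B$ with $\eps(G,H;1)\geq1$. If $z=3$, any component will do. We may therefore assume that $z\geq4$ and that $Y$ is not of minimal degree.

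\emph{Step 2. We have $k\geq2$ and $H^0(Y',K_{Y'}+(k-1)M)\neq0$.} Cut $Y'$ by general members of $|M|$ to obtain smooth varieties $Y'=Y_k\supset\dots\supset Y_1$. As $Y'$ is rationally connected, Kawamata--Viehweg vanishing gives $H^1(\cO_{Y_j})=0$ for $j\geq2$. Hence
\[h^0(X,H)=h^0(Y',M)=k-1+h^0(Y_1,M).\]
If $Y_1$ were rational, this would equal $k+\deg Y$ and $Y$ would have minimal degree. So $Y_1$ has positive genus, and $k\geq2$. For $j\geq2$ we have $H^1(K_{Y_j}+(j-2)M)=0$. Thus a non-zero section of $K_{Y_1}$ lifts to a section $\omega$ of $K_{Y'}+(k-1)M$.

\emph{Step 3. A boundary on $Z$.} Let $R=K_U-p^*K_X$ be the exceptional divisor defined by the Jacobian of $p$. Let $E\subset U$ be a prime divisor dominating $Y'$ which is contained in $F$ or is $p$-exceptional. We claim that
\begin{equation}\label{coefficient}
\mult_E\bigl((k-1)F-R\bigr)\geq1.
\end{equation}
The argument is modelled on the construction of log leaves in \cite{AD}. The claim is clear if $E$ is not exceptional, so assume that it is.

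Let $\sigma$ be the canonical section of $F$. Since $p$ is an isomorphism over the complement of a subset of codimension two, $\sigma^{k-1}f^*\omega$ defines a section $\omega_X$ of $\Omega^k_X\otimes\cO_X((k-1)H)$. Choose an affine open set $X_0\subset X$ meeting $p(E)$ on which $H$ and $K_X$ are trivial.

The map $E\to X\times Y'$ is finite. So there are regular functions $x_2,\dots,x_z$ on $X_0$ such that $(y_1,\dots,y_k,w,x_2,\dots,x_z)$ are local coordinates on $U$ at a general point of $E$. Here the $y_i$ are coordinates on $Y'$, and $w$ is an equation of $E$. By means of a volume form, the $(n-1)$-form $\omega_X\wedge dx_2\wedge\dots\wedge dx_z$ corresponds to a regular vector field $\xi$ on $X_0$. In our coordinates $\xi=g\,\partial/\partial w$, and the order of $g$ along $E$ is the left side of \eqref{coefficient}.

The field $\xi$ annihilates the rational functions on $Y'$, so the field $(\xi,0)$ on $X_0\times Y'$ is tangent to the graph. By Seidenberg's theorem \cite{Sei}, it lifts to a regular vector field on the normalization $p^{-1}(X_0)$. The local flows commute with $p$, so they preserve its exceptional locus. Hence $\xi$ is tangent to $E$, which means that $g$ vanishes along $E$. This proves \eqref{coefficient}.

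\emph{Step 4. Conclusion.} By Step 3, the divisor $\Delta_Z=((k-1)F-R)|_Z$ is effective and has coefficient at least one along every component of $B$. It satisfies
\[K_Z+\Delta_Z\sim(K_X+(k-1)H)|_Z\sim-(z-3)H.\]
Let $\tau\geq0$ be the largest number such that every component of $B$ has coefficient at least one in $\Delta_Z-\tau B$. Some component $G$ then has coefficient exactly one. By \eqref{adj}, Proposition \ref{coindex3} applies to $G^\nu$ with $\lambda=z-3+\tau\geq\dim G-2$. Hence $\eps(G,H;1)\geq1$.
\end{proof}

\section{Images of minimal degree}\label{sec:minimal}

In this section we treat the case left open by Proposition \ref{image}.

\subsection{Multiple fixed components}

Let $V$ be a variety of dimension $m+1\geq5$ with canonical singularities such that $-K_V\sim(m-3)H$. Set $d=H^{m+1}$. The system $|H|$ is non-empty by Proposition \ref{RR}. Let $D$ be a general member, let $t$ be the lc threshold of $(V,D)$, and let $W$ be a minimal lc center of $(V,tD)$.

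\begin{lemma}\label{ladder}
One of the following holds.
\begin{enumerate}
\item $D$ is irreducible and normal, with canonical singularities.
\item $W$ is a fixed component of $|H|$ of multiplicity $1/t\geq2$, and $H^0(W,H)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bertini's theorem, $(V,D)$ is plt outside $\bs|H|$. So $W\subset\bs|H|$ unless $t=1$ and $W$ is a divisor. We apply Corollary \ref{centers} with $\lambda=m-3-t\geq m-4$. Part (3) shows that $W$ is a divisor in any case. If $t<1$, part (2) gives the second alternative.

If $t=1$, every component of $D$ is an lc center. An intersection of lc centers is a union of lc centers, so $W$ meets no other component. As $D$ is connected, $D=W$ and $(V,D)$ is plt. Thus $D$ is klt and Gorenstein, hence canonical.
\end{proof}

For Weil divisors $A$ and $A'$ on $V$, we abbreviate $A\cdot A'\cdot H^{m-1}$ to $A\cdot A'$. These rational numbers are computed on a general complete intersection surface, which has Du Val singularities. In particular they obey the Hodge index theorem. We call a prime divisor $G$ \emph{moving} if $\dim|G|\geq1$. Then $G\cdot A\geq0$ for every effective $A$.

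\begin{prop}\label{large}
Assume that alternative {\rm(2)} of Lemma \ref{ladder} holds. Let $D'\in|H|$ contain $aG$, where $G$ is a moving prime divisor and $a\geq1$ is an integer. Then
\[W^2\geq2m-2\qquad\text{and}\qquad d\geq\bigl((a+1)W+aG\bigr)^2\geq(2m-1)(a+1)^2.\]
\end{prop}

\begin{proof}
Consider the exact sequence
\[0\to\cO_V\to\cO_V(W)\to\cO_W(K_W+(m-3)H)\to0.\]
We have $H^1(\cO_V)=0$, and $h^0(\cO_V(W))=1$ because $W$ is fixed. So the last sheaf has no section. Lemma \ref{formula}, applied to the klt pair $(W,\Delta_W)$ of Corollary \ref{centers}, gives $(K_W+(m-3)H)\cdot H^{m-1}\geq2m-2$. By adjunction,
\begin{equation}\label{square}
W^2\geq2m-2+\Diff(0)\cdot H^{m-1}.
\end{equation}

Since $W^2>0$ and $G^2\geq0$, the Hodge index theorem gives $W\cdot G>0$. So $G$ contains a prime divisor $P$ of $W$. The pair $(V,W)$ is plt at the generic point of $P$. By the classification of plt surface germs, there is an integer $\ell\geq1$ such that $P$ has coefficient $1-1/\ell$ in $\Diff(0)$ and $\ell G$ is Cartier at that point. Therefore
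\begin{equation}\label{one}
\mult_P\bigl(\Diff(0)+G|_W\bigr)\geq1.
\end{equation}
Together with \eqref{square}, this gives $W^2+W\cdot G\geq2m-1$.

Let $b=\mult_WD'$, so $b\geq2$. We claim that $b\geq a+1$. Put $\Delta'=\Diff(D'/b-W)$. It is effective, and $K_W+\Delta'\sim_\bbQ-(m-3-1/b)H$. If $b\leq a$, then $(W,\Delta')$ is not klt, by \eqref{one}. So there is a convex combination $\Theta$ of $\Delta_W$ and $\Delta'$ for which $(W,\Theta)$ is lc but not klt. We have $K_W+\Theta\sim_\bbQ-\lambda H$ with $\lambda\geq m-7/2$. A minimal lc center of $(W,\Theta)$ has dimension at most $m-1\leq\lambda+3$. Corollary \ref{centers}(3) then gives $H^0(W,H)\neq0$, a contradiction. This proves the claim.

The divisor $D'-bW-aG$ is effective and does not contain $W$. Hence
\[d\geq D'\cdot(bW+aG)\geq(bW+aG)^2\geq\bigl((a+1)W+aG\bigr)^2.\]
As $2a\geq a+1$, the last number is at least $(a+1)^2(W^2+W\cdot G)$.
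\end{proof}

\subsection{Conclusion}

A variety of minimal degree $e\geq3$ and dimension $k$ is a rational normal scroll $S(a_1,\dots,a_k)$ with $a_i\geq0$ and $\sum a_i=e$, or the Veronese surface, or a cone over it \cite{EH}. On the scroll, any ruling appears with multiplicity at least $\max a_i$ in some hyperplane section. In the Veronese case, twice any conic, or twice the cone over it, is a hyperplane section.

Suppose that $|H|$ maps a canonical Fano variety $V$ onto such a variety. Pulling back these sections and using $H^1(\cO_V)=0$, we obtain:
\begin{equation}\label{special}
\text{some $D'\in|H|$ contains $aG$, with $G$ prime and moving and $ka\geq e$.}
\end{equation}
In both cases some hyperplane section also contains a sum of two moving divisors. So $H$ is linearly equivalent to a sum of two non-zero effective divisors.

\begin{proof}[Proof of Theorem \ref{main}]
Under either condition for equality, $X$ is covered by rational curves $C$ with $H\cdot C=1$ \cite[Proposition 2.4]{Liu}; this is clear if $n\leq2$. So it is enough to prove $\eps(X,H;1)\geq1$. By Theorem \ref{liu}, we may assume that $r_X=n-4$. By Proposition \ref{image}, we may assume that the image $Y$ has minimal degree $e$ and dimension at most $n-4$. Proposition \ref{RR} gives $\dim Y+e\geq n-1$, so $e\geq3$.

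The fundamental divisor is then a sum of two non-zero effective divisors, so $\rho(X)\geq2$. If $n\geq9$, then $r=r_X\geq(n+1)/2$. By Wi\'sniewski \cite{Wis90,Wis91}, $X$ is one of
\[\bbP^{r-1}\times\bbP^{r-1},\quad\bbP^{r-1}\times Q^r,\quad\bbP(T_{\bbP^r}),\quad\bbP_{\bbP^r}\bigl(\cO(2)\oplus\cO(1)^{\oplus r-1}\bigr).\]
On these $H$ is very ample, contrary to $\dim Y<n$. Hence $n\leq8$.

We now apply Lemma \ref{ladder} repeatedly, starting with $V=X$. Whenever alternative (1) holds, we replace $V$ by $D$. The restriction of $|H|$ to $D$ is complete, so the image is replaced by a general hyperplane section, which again has minimal degree $e$. Alternative (1) cannot hold when the image is a curve, because $D$ then has at least $e$ components. So we reach a variety $V$ for which alternative (2) holds. Its dimension $m+1$ and the dimension $k$ of its image satisfy $1\leq k\leq4$ and $m\geq k+3$.

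Take $a$ and $G$ as in \eqref{special}. Proposition \ref{RR} gives $k+e=h^0(V,H)\geq m-1+d/24$, and hence
\begin{equation}\label{small}
d\leq24(e-2)\leq24(ka-2).
\end{equation}
By Proposition \ref{large}, the number $(2k+5)(a+1)^2-24(ka-2)$ is therefore at most zero. For $k=1,2,3$ it equals
\[7a^2-10a+55,\qquad9a^2-30a+57,\qquad11a^2-50a+59\]
respectively, and all three polynomials have negative discriminant. Thus $k=4$, $m=7$ and $V=X$. In particular all intersection numbers are integers.

Suppose that $G^2\geq1$. Since $W^2\geq12$, the Hodge index theorem gives $W\cdot G\geq4$. Proposition \ref{large} yields
\[d\geq12(a+1)^2+8a(a+1)+a^2>96a-48,\]
because $21a^2-64a+60$ has negative discriminant. This contradicts \eqref{small}.

So $G^2=0$, and $G$ moves in a base point free pencil. After replacing it by a general member, $G$ is a smooth sevenfold with $-K_G\sim4H$. Theorem \ref{liu} gives $\eps(G,H;1)\geq1$, and Lemma \ref{restriction} finishes the proof.
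\end{proof}

\section{Fano manifolds not covered by lines}

This section contains the proofs of Theorem \ref{gap} and Corollary \ref{threefolds}. A \emph{line} on $(X,H)$ is a rational curve of $H$-degree one. A rational curve through a very general point is free, so there is no line of $(X,-K_X)$ through such a point.

We will use the following consequence of B\'ezout's theorem. If $H\cdot C/\mult_xC<(j+1)/j$, then every section of $jH$ vanishing to order at least $j+1$ at $x$ vanishes on $C$.

\subsection{Generically finite systems}

For $c=1$ the next lemma is Landsberg's theorem on lines of high contact \cite{Lds}.

\begin{lemma}\label{contact}
Let $\Omega\subset\bbC^n$ be a domain, and let $z\colon\Omega\to\bbC$ and $v\colon\Omega\to\bbC^n$ be holomorphic. Assume that
\[z(x+sv(x))=P(x,s)+O(s^{c+n+1}),\]
where $P$ is a polynomial of degree at most $c$ in $s$. Then $z(x+sv(x))=P(x,s)$ for small $s$.
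\end{lemma}

\begin{proof}
Let $A$ be the Jacobian matrix of $v$. The vector field
\[\xi=\det(1+sA)\,\partial_s-\bigl(\operatorname{adj}(1+sA)\,v\bigr)\cdot\partial_x\]
annihilates $x+sv(x)$. Suppose that the remainder $z(x+sv(x))-P$ has a non-zero leading term $g(x)s^N$, where $N\geq c+n+1$. Applying $\xi$, we see that $-\xi P$ has leading term $Ng(x)s^{N-1}$. But $\xi P$ has degree at most $c+n-1$ in $s$.
\end{proof}

We use Fujita's freeness conjecture, proved in \cite{OAI}: if $H$ is ample on a projective manifold $X$ of dimension $n$, then $K_X+(n+1)H$ is globally generated.

\begin{prop}\label{finite}
Let $X$ be an $n$-dimensional Fano manifold with $-K_X\sim(n+1-c)H$ and $c\geq1$. Assume that $|H|$ defines a generically finite map and that $(X,H)$ is not covered by lines. Then
\[\eps(X,H;1)\geq\frac{n+c}{n+c-1}.\]
\end{prop}

\begin{proof}
Choose $t,u_1,\dots,u_n\in H^0(X,H)$ and a dense open set $X^\circ\subset\{t\neq0\}$ on which $(u_1/t,\dots,u_n/t)$ is \'etale. We use these functions as local coordinates. The divisor $cH\sim K_X+(n+1)H$ is ample and globally generated, so it defines a finite morphism $\psi$.

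The morphism $\psi$ is injective on $X^\circ$. Indeed, the sections $t^c$ and $t^{c-1}u_i$ separate points with different coordinates. Suppose that $x\neq y$ have the same coordinates $(\alpha_i)$, and let $\mathfrak b$ be the base ideal of the sections $u_i-\alpha_it$. The multiplier ideal of $\mathfrak b^n$ is the maximal ideal near $x$ and near $y$. So $K_X+(n+1)H$ separates $x$ and $y$, by Nadel vanishing.

Put $N=n+c-1$ and suppose that $\eps(X,H;1)<(N+1)/N$. Through every $x\in X^\circ$ there is then a curve $C$ with $H\cdot C/\mult_xC<(N+1)/N$. For $\sigma\in H^0(X,cH)$, let $\sigma/t^c=\sum z_j$ be the expansion at $x$ into homogeneous Taylor terms. For $c\leq j\leq N$,
\[t^j\Bigl(\sigma/t^c-\sum_{i\leq j}z_i\Bigr)\]
is a section of $jH$ of order at least $j+1$ at $x$, so it vanishes on $C$. Thus $z_{c+1},\dots,z_N$ and $\sum_{j>N}z_j$ vanish on $C$ near $x$. A tangent direction $v\neq0$ of a branch of $C$ therefore satisfies
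\[z_j(v)=0\qquad\text{for $c<j\leq c+n$ and all $\sigma$.}\]

These are algebraic conditions on $(x,[v])\in X^\circ\times\bbP^{n-1}$, and they have a solution for every $x$. So we can choose $v=v(x)$ holomorphically on some analytic open set. By Lemma \ref{contact}, every $\sigma/t^c$ restricts to a polynomial of degree at most $c$ on the arc $s\mapsto x+sv(x)$. All such polynomials occur, since $\sigma$ may be any form of degree $c$ in $t$ and the $u_i$. Hence $\psi$ maps the arc into a rational normal curve of degree $c$.

As $\psi$ is finite and injective on $X^\circ$, the Zariski closure of the arc is a curve mapping birationally onto this rational normal curve. It is therefore a line. So lines pass through all points of an open set, and they cover $X$. This is a contradiction.
\end{proof}

\subsection{Base point free systems}

\begin{proof}[Proof of Theorem \ref{gap}]
Part (1) is Proposition \ref{finite} with $H=-K_X$ and $c=n$.

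For (2), let $H=-K_X$ and let $x$ be very general. Choose $t,u_1,\dots,u_n\in H^0(X,H)$ without common zero such that the $u_i/t$ are local coordinates centered at $x$. By Kodaira vanishing and Serre duality, the ring $R=\bigoplus_jH^0(X,jH)$ is Gorenstein. It is a free module over $S=\bbC[t,u_1,\dots,u_n]$. The quotient $A=R/S_+R$ has length $d=H^n$, and its socle is $A_n$.

Lift a minimal set of homogeneous generators of the algebra $A$ to elements $z_i\in R$. After subtracting Taylor polynomials, which lie in $S$, we may assume that $z_i$ vanishes to order greater than $\deg z_i$ at $x$. Let $I\subset R$ be the ideal generated by the $z_i$. Then $R/I=S/J$ for an ideal $J$. So the subscheme $\Sigma\subset X$ defined by $I$ is isomorphic to the subscheme of $\bbP^n$ defined by $J$.

Set $\delta=2n$ if $d=2$, and $\delta=2n-2$ if $d\geq3$. We claim that $J$ is generated in degrees at most $\delta$. Since $R$ is free over $S$, the space $J/S_+J=\operatorname{Tor}_1^S(R/I,\bbC)$ embeds in $I/S_+I$. The latter is an $A$-module generated by the $z_i$, so it vanishes in degrees greater than $n+\max\deg z_i\leq2n$. This proves the claim for $d=2$.

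If $d\geq3$, then $A_+^2\neq0$, so the socle lies in $A_+^2$ and $\deg z_i\leq n-1$ for all $i$. The socle is spanned by a product $z_jw$ with $\deg w\geq n/2>1$. The part of degree $2n-1$ of $I/S_+I$ is spanned by the elements $(z_iw)z_j$ with $\deg z_i=n-1$. These vanish, because $z_iw$ has degree greater than $n$ and so is zero in $A$. The claim follows.

The next argument is that of Ito and Miura \cite{IM}. Suppose that a curve $C$ through $x$ has $H\cdot C/\mult_xC<\delta/(\delta-1)$. As $\deg z_i\leq\delta-1$, all $z_i$ vanish on $C$, and so $C\subset\Sigma\subset\bbP^n$. Let
\[f=\sum_{j=1}^et^{e-j}f_j(u)=tf'+f_e\]
be a form of degree $e\leq\delta$ vanishing on $C$. On $C$ we have $tf'=-f_e$. So the form $f'$, of degree $e-1$, has local intersection number at least $e\mult_xC$ with $C$ at $x$. Hence $f'$ and $f_e$ vanish on $C$, and by induction so do all the $f_j$. Applying this to the generators of $J$, we find that $\Sigma$ contains the cone over $C$ with vertex $x$. This gives a line through $x$, which is impossible. Thus $\eps(X,H;x)\geq\delta/(\delta-1)$.

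It remains to prove the upper bound when $d=2$, that is, when $|H|$ defines a double cover of $\bbP^n$. There is a single generator $z$, of degree $n$, with a relation $z^2=g+g'z$ for some $g,g'\in S$. So $J=(g)$, and $g$ has order at least $n+1$ at $x$. Write $g=\sum_{j=n+1}^{2n}t^{2n-j}g_j(u)$. The $n$ forms $g_j$ have no common zero in $\bbP^{n-1}$, since no line passes through $x$. The equations
\[g_{n+1}=\dots=g_{2n-2}=tg_{2n-1}+g_{2n}=0\]
therefore define a curve in $\Sigma$. With $\Pi=(n+1)\cdots(2n-2)$, it has degree $2n\Pi$ and multiplicity at least $(2n-1)\Pi$ at $x$. Hence $\eps(X,H;x)\leq2n/(2n-1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threefolds}]
If $r_X\geq2$ or $\rho(X)\geq2$, the statements follow from \cite[Theorems 1.6 and 1.7 and \S3.3]{Liu}. Let $\rho(X)=r_X=1$. Then $|-K_X|$ is base point free \cite[Theorem 2.4.5]{IP}. For $(-K_X)^3\geq6$ the values are given in the proof of \cite[Proposition 3.1]{Liu}. For $(-K_X)^3=2$, Theorem \ref{gap}(2) gives $6/5$.

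For $(-K_X)^3=4$, Theorem \ref{gap}(2) gives $\eps(X,-K_X;1)\geq4/3$. The reverse inequality follows from Ito's value $4/3$ for a very general member of the family \cite[Theorem 1.8]{Ito} and from semicontinuity \cite[Example 5.1.11]{Laz}.
\end{proof}

\end{document}
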